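\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[textwidth=15cm,hcentering,top=1in,bottom=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\bt}{b_\triangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title[The Abrikosov constant from the open mapping theorem]{The Abrikosov Constant from the Open Mapping Theorem and the Thomas--Fermi $\Gamma$-Limit of Rotating Condensates}
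\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Di Fratta and Slastikov that the rescaled Gross--Pitaevskii energies of a rapidly rotating planar condensate $\Gamma$-converge to the Thomas--Fermi functional whose interaction coefficient is the triangular Abrikosov ratio $\bt$. The earlier proofs of the sharp lower bound depend on a computer-assisted construction of a Gaussian minorant. Ours uses no minorant and no computer. We attach a holomorphic function to each lowest-Landau-level state, divide it by the theta series of the triangular lattice, and apply the open mapping theorem. The resulting inequality gives the $\Gamma$-liminf bound directly. It also shows that the free-cell constants converge to $\bt$ with error $O(L^{-1/2})$, improving the previous $O(L^{-1/5})$.
\end{abstract}

\maketitle
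\tableofcontents

\section{Introduction}

We prove by classical complex analysis that the triangular vortex lattice determines the effective interaction of a rapidly rotating Bose--Einstein condensate. The statement is due to Di Fratta and Slastikov \cite{DS}, who deduced it from a computer-assisted theorem of OpenAI \cite{Atomic}. The proof below uses no result from either paper.

For a rotation speed $\Omega\in(0,1)$ and $x^\perp=(-x_2,x_1)$, the Gross--Pitaevskii energy is
\begin{equation}\label{eq:GP}
E^{\mathrm{GP}}_\Omega(\Psi)=\int_{\R^2}|\nabla\Psi-i\Omega x^\perp\Psi|^2+(1-\Omega^2)|x|^2|\Psi|^2+|\Psi|^4\dd x .
\end{equation}
It is minimized over functions of unit $L^2$ norm in
$\Sigma=\{v\in H^1(\R^2;\C):|x|v\in L^2\}$. The regime of interest is $\Omega\uparrow1$.

\subsection{Free cells and the coefficient conjecture}

Identify $\R^2$ with $\C$. As $\Omega\uparrow1$, low-energy states approach the \emph{lowest Landau level} (LLL), whose elements have the form $e^{-|x|^2/2}f(x)$ with $f$ holomorphic. Such a function cannot have constant nonzero modulus, and its oscillations raise the quartic energy. On the square $Q_L=(-L/2,L/2)^2$, this cost is measured by the \emph{free-cell constant}
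\begin{equation}\label{eq:cell}
c_L=\inf\Big\{\frac1{L^2}\int_{Q_L}|u|^4:\ u=e^{-|x|^2/2}f,\ f\text{ holomorphic in }Q_L,\ \frac1{L^2}\int_{Q_L}|u|^2=1\Big\}.
\end{equation}
The theta series of the triangular lattice of covolume one is
\begin{equation}\label{eq:theta}
\theta(z)=\sum_{j,k\in\Z}\exp\Big(-\frac{2\pi z}{\sqrt3}\,(j^2+jk+k^2)\Big),\qquad z\in\HH:=\{\Rea z>0\},
\end{equation}
and the \emph{triangular Abrikosov ratio} is $\bt=\theta(1)\simeq1.1596$. The coefficient conjecture, settled in \cite{DS}, says that $c_L\to\bt$, so that $\bt$ multiplies the interaction in the limiting energy.

\subsection{The idea of the proof}

Let $u$ be an LLL state of finite mass. The interaction of $|u|^2$ with itself through a Gaussian of variable width extends to a holomorphic function $\Theta$ on $\HH$, with $\Theta(1)=\int|u|^4$. This function is positive in two ways. It is the Laplace transform of a positive measure. It is also, up to an elementary factor, an even power series in $(z-1)/(z+1)$ with nonnegative coefficients.

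These two properties give inequalities along the two kinds of sides of a hyperbolic quadrilateral $D\subset\HH$. Each inequality compares a boundary value of $\Theta$ with a value on the real axis. For $\theta$, both are equalities: the first because $j^2+jk+k^2$ is an integer, and the second because this integer is even only when $j$ and $k$ are both even. The open mapping theorem then forces the largest real value of $\Theta/\theta$ on $D$ to occur at $z=1$. Since $\theta(t)\to1$ as $t\to\infty$, the constant $\theta(1)=\bt$ appears.

\subsection{Previous results}

The lattice problem goes back to Abrikosov \cite{Abr} and to Kleiner, Roth and Autler \cite{KRA}. Montgomery \cite{Mon} proved that the triangular lattice is optimal among lattices. Aftalion, Blanc and Nier \cite{ABN} obtained the upper bound with coefficient $\bt$ by projecting a modulated theta function onto the LLL, and our recovery sequence is a version of their trial state. Nguyen and Rougerie \cite{NR} established the Thomas--Fermi asymptotics with an implicitly defined coefficient.

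The closest work is \cite{DS}. There the $\Gamma$-limit is first obtained with coefficient $\sup_Lc_L$. The coefficient is then identified by Fourier analysis on magnetic tori, using the sharp Gaussian minorant of \cite[Theorem~1.2]{Atomic}. Cheng \cite{Cheng} derived the torus bound independently from the same minorant. He also obtained rigidity and stability results, and an error of exact order $1/R$ for a variant of \eqref{eq:cell} on disks of radius $R$. The minorant is constructed in \cite{Atomic} by solving an infinite interpolation system, with a finite part and sign conditions certified by interval arithmetic. It yields universal optimality for point configurations, which our argument does not address.

Several of our tools are standard. The power series for $\Theta$ is Haldane's decomposition of pairs by relative angular momentum \cite{Hal83}, and its evenness is a form of the self-duality in \cite{Hal11}. The continuation of the Laplace integral is Landau's argument \cite[Chapter~II]{Widder}. The identities for $\theta$ are classical; see \cite{BBG}. From \cite{DS} we keep the compactness and minimization arguments, the averaging proof of $c_L\le\bt$, and the use of cutoff and projection, which also appears in \cite{AS}. What we believe to be new is the comparison of $\Theta$ with $\theta$ in Section~\ref{sec:ident}.

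\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} contains two preliminary lemmas. Sections~\ref{sec:compact}--\ref{sec:limsup} establish the $\Gamma$-limit, assuming the inequality of Theorem~\ref{thm:key}. Section~\ref{sec:min} draws the consequences for minimizers. Section~\ref{sec:ident} proves Theorem~\ref{thm:key} and the free-cell estimate. The proof of Theorem~\ref{thm:key} is independent of Sections~\ref{sec:prelim}--\ref{sec:min}.

\section{Main results}\label{sec:main}

\subsection{Notation and rescaling}

Integrals without a domain, and the norms $\norm\cdot_p$, are taken over $\R^2$. We write $\bar\partial=\frac12(\partial_1+i\partial_2)$ and
\[
\gamma_s(x)=(\pi s)^{-1}e^{-|x|^2/s}\qquad(s>0).
\]
Thus $\int\gamma_s=1$ and $\gamma_s*\gamma_{s'}=\gamma_{s+s'}$. The letter $C$ denotes an absolute constant, which may change from line to line.

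For $\eps>0$, set
\[
A_\eps=2\bar\partial+x/\eps,\qquad
\LL_\eps=\{u\in L^2:\ u=e^{-|x|^2/(2\eps)}f,\ f\text{ entire}\}.
\]
The space $\LL_\eps$ is the kernel of $A_\eps$ in $L^2$. Integration by parts gives, for $v\in\Sigma$,
\[
K_\eps(v):=\norm{(\nabla-ix^\perp/\eps)v}_2^2-\frac2\eps\norm v_2^2=\norm{A_\eps v}_2^2 .
\]
The rescaled energy is
\begin{equation}\label{eq:E}
\E_\eps(v)=K_\eps(v)+2\int|x|^2|v|^2+\int|v|^4\qquad(v\in\Sigma,\ \norm v_2=1),
\end{equation}
and $\E_\eps=+\infty$ elsewhere in $L^2$. Its relation to \eqref{eq:GP} is given in \eqref{eq:exact}. The limiting functional is
\begin{equation}\label{eq:F}
\F(\rho)=2\int|x|^2\rho+\bt\int\rho^2
\end{equation}
for nonnegative $\rho\in L^2$ of mass one and finite second moment, and $\F=+\infty$ elsewhere in $L^2(\R^2;\R)$.

\subsection{The variational limit and minimization}

The following statement contains \cite[Theorems~2.2 and~8.1]{DS}, where the error in \eqref{eq:rate} is $CL^{-1/5}$.

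\begin{theorem}[Variational limit through densities]\label{thm:gamma}
For every $L>0$,
\begin{equation}\label{eq:rate}
\bt-CL^{-1/2}\le c_L\le\bt .
\end{equation}
In particular, $\lim_{L\to\infty}c_L=\sup_{L>0}c_L=\bt$. Moreover:
\begin{enumerate}
\item \emph{Lower bound.} If $\eps_n\downarrow0$, $v_n\in L^2\cap L^4$ and $|v_n|^2\rightharpoonup\rho$ in $L^2$, then $\liminf_n\E_{\eps_n}(v_n)\ge\F(\rho)$.
\item \emph{LLL recovery.} If $\F(\rho)<\infty$, there are $\psi_\eps\in\Sigma\cap\LL_\eps$ with $\norm{\psi_\eps}_2=1$ such that $|\psi_\eps|^2\rightharpoonup\rho$ in $L^2$ and $\E_\eps(\psi_\eps)\to\F(\rho)$ as $\eps\downarrow0$.
\item \emph{Density compactness.} If $\eps_n\downarrow0$ and $\sup_n\E_{\eps_n}(v_n)<\infty$, then a subsequence of $|v_n|^2$ converges weakly in $L^2$ to a nonnegative density of mass one and finite second moment.
\end{enumerate}
Hence $\F$ is the $\Gamma$-limit, under weak $L^2$ convergence of densities, of both $\E_\eps$ and its restriction to $\LL_\eps$.
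\end{theorem}

The lower bounds in \eqref{eq:rate} and in assertion (1) both come from the next inequality.

\begin{theorem}[Smoothing inequality in the LLL]\label{thm:key}
For all $\eps,s>0$ and $u\in\LL_\eps$,
\begin{equation}\label{eq:key}
\bt\,\bigl\lVert\gamma_{s\eps}*|u|^2\bigr\rVert_2^2\le\theta(1+2s)\int|u|^4 .
\end{equation}
\end{theorem}

To state the consequences for minimizers, put
\[
R^2=\sqrt{2\bt/\pi},\qquad \rho_*(x)=\frac{(R^2-|x|^2)_+}{\bt},\qquad e_*=\frac43\sqrt{\frac{2\bt}\pi}.
\]

\begin{corollary}[Minima and original variables]\label{cor:min}
\leavevmode
\begin{enumerate}
\item[(i)] The energy $\E_\eps$ has a minimum on $\Sigma$ and on $\Sigma\cap\LL_\eps$, and both minima tend to $e_*$ as $\eps\downarrow0$. If $\E_\eps(v_\eps)\to e_*$, then $|v_\eps|^2\rightharpoonup\rho_*$ in $L^2$, the three terms of \eqref{eq:E} tend to $0$, $2\int|x|^2\rho_*$ and $\bt\int\rho_*^2$, and
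\[
\bigl\lVert|v_\eps|^2-\rho_*\bigr\rVert_2^2\longrightarrow(\bt-1)\norm{\rho_*}_2^2>0 .
\]
\item[(ii)] Let $\eps=\sqrt{1-\Omega}$ and $\Psi(y)=\sqrt\eps\,v(\sqrt\eps\,y)$. The functionals $\widehat\E_\eps(v)=(E^{\mathrm{GP}}_\Omega(\Psi)-2\Omega)/\eps$, on the same domain as $\E_\eps$, also $\Gamma$-converge to $\F$. The infimum of $E^{\mathrm{GP}}_\Omega$ at unit mass is $2\Omega+e_*\eps+o(\eps)$. For every unit-mass family with energy within $o(\eps)$ of this infimum, the rescaled densities $|v|^2$ converge weakly in $L^2$ to $\rho_*$.
\end{enumerate}
\end{corollary}

\section{Analytical preliminaries}\label{sec:prelim}

\subsection{Projection errors}

The projection onto $\LL_\eps$ is $P_\eps v(x)=\int\Pi_\eps(x,y)v(y)\dd y$, where
\[
\Pi_\eps(x,y)=\frac1{\pi\eps}\exp\frac{2x\bar y-|x|^2-|y|^2}{2\eps},\qquad|\Pi_\eps(x,y)|=2\gamma_{2\eps}(x-y).
\]
These formulas show that $P_\eps$ maps $L^2$ into $\LL_\eps$ and has norm at most $2$ on each $L^p$. If $W=e^{-|x|^2/(2\eps)}f$ is bounded and $f$ is entire, the substitution $y=x+h$ and the mean value property give
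\begin{equation}\label{eq:repro}
P_\eps W(x)=e^{-|x|^2/(2\eps)}\int\gamma_\eps(h)f(x+h)e^{-\bar xh/\eps}\dd h=W(x).
\end{equation}

\begin{lemma}[Projection errors]\label{lem:proj}
We have
\[
\norm{v-P_\eps v}_4\le C\eps^{1/4}\norm{A_\eps v}_2\quad(v\in\Sigma),\qquad
\norm{v-P_\eps v}_4\le C\eps^{1/2}\norm{A_\eps v}_4\quad(v\in C_c^\infty).
\]
\end{lemma}

\begin{proof}
We use a weighted Cauchy--Pompeiu formula; compare \cite{BA} and \cite[Lemma~3.4]{Cheng}. Fix $v\in C_c^\infty$ and $x\in\C$, and set $g(y)=\pi\eps\,\Pi_\eps(x,y)v(y)$. Then
\[
g(x)=v(x),\qquad\bar\partial g(y)=\pi\,\Pi_\eps(x,y)\Big(\frac\eps2A_\eps v(y)+(x-y)v(y)\Big).
\]
The formula $g(x)=\pi^{-1}\int\bar\partial g(y)(x-y)^{-1}\dd y$ therefore gives
\[
|v-P_\eps v|\le k_\eps*|A_\eps v|,\qquad k_\eps(x)=\frac{e^{-|x|^2/(2\eps)}}{2\pi|x|}.
\]
By scaling, $\norm{k_\eps}_{4/3}=C\eps^{1/4}$ and $\norm{k_\eps}_1=C\eps^{1/2}$. Young's inequality proves both bounds on $C_c^\infty$. The first extends to $\Sigma$ by density, since $\Sigma$ embeds continuously in $L^4$.
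\end{proof}

\subsection{The triangular state}

Throughout the paper, $\zeta=e^{i\pi/3}$. We recall the classical periodic state \cite{Abr,KRA,ABN}.

\begin{lemma}[Periodic profile]\label{lem:U}
There is a function $U=e^{-|x|^2/2}f$, with $f$ entire, such that $|U|$ is periodic with respect to a lattice. Over a period, $|U|^2$ has mean $1$ and $|U|^4$ has mean $\bt$.
\end{lemma}

\begin{proof}
Let $d=(2\pi/\sqrt3)^{1/2}$ and
$f(x)=3^{1/8}e^{x^2/2}\sum_{n\in\Z}e^{i\pi\zeta n^2+2\pi inx/d}$.
Writing $x=d(y_1+\zeta y_2)$ with $y_1,y_2\in\R$, we find
\[
|U|^2=3^{1/4}\Big|\sum_{n\in\Z}e^{i\pi\zeta(n+y_2)^2+2\pi iny_1}\Big|^2,
\]
which is $1$-periodic in $y_1$ and $y_2$. Integrate in $y_1$ and combine the sum over $n$ with the integral in $y_2$. The Fourier coefficient of index $(j,k)$ is then
\[
3^{1/4}\int_\R e^{i\pi\zeta(y+j)^2-i\pi\bar\zeta y^2-2\pi iky}\dd y=e^{i\pi\zeta j^2-\pi(j\zeta-k)^2/\sqrt3}.
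\]
It equals $1$ for $j=k=0$, and its modulus is $e^{-\pi(j^2-jk+k^2)/\sqrt3}$. By Parseval's identity, the mean of $|U|^4$ is $\theta(1)$.
\end{proof}

\section{Compactness: proof of assertion (3)}\label{sec:compact}

Suppose that $\E_{\eps_n}(v_n)\le M$. The densities $\rho_n=|v_n|^2$ have mass one and satisfy $\norm{\rho_n}_2^2+2\int|x|^2\rho_n\le M$. Pass to a subsequence with $\rho_n\rightharpoonup\rho\ge0$ in $L^2$. The mass of $\rho_n$ outside the disk $B_r$ is at most $M/r^2$. Testing against $\mathbf 1_{B_r}$ and $|x|^2\mathbf 1_{B_r}$, and letting $r\to\infty$, we obtain
\begin{equation}\label{eq:moment}
\int\rho=1,\qquad\int|x|^2\rho\le\liminf_n\int|x|^2\rho_n<\infty .
\end{equation}
This proves assertion (3). \qed

\section{The \texorpdfstring{$\Gamma$}{Gamma}-liminf inequality: proof of assertion (1)}

We first extend Theorem~\ref{thm:key} to any $v\in\Sigma$. With $u=P_\eps v$, H\"older's inequality gives
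\[
\bigl\lVert|v|^2-|u|^2\bigr\rVert_2\le3\norm v_4\norm{v-u}_4 .
\]
Convolution with $\gamma_{s\eps}$ is a contraction on $L^2$, and $\theta(1+2s)\le\bt$. Taking square roots in \eqref{eq:key} and using the triangle inequality on both sides, we get
\begin{equation}\label{eq:keyv}
\sqrt{\bt}\,\bigl\lVert\gamma_{s\eps}*|v|^2\bigr\rVert_2\le\sqrt{\theta(1+2s)}\,\norm v_4^2+C\norm v_4\norm{v-P_\eps v}_4 .
\end{equation}

\begin{proof}[Proof of assertion (1)]
We may assume that the lower limit is finite and, after passing to a subsequence, that the energies are bounded and converge to it. Then $\norm{v_n}_4$ is bounded, and $\norm{v_n-P_{\eps_n}v_n}_4\to0$ by Lemma~\ref{lem:proj}.

Fix $s>0$. For each $\varphi\in L^2$ we have $\gamma_{s\eps_n}*\varphi\to\varphi$ in $L^2$, so $\gamma_{s\eps_n}*|v_n|^2\rightharpoonup\rho$. By \eqref{eq:keyv} and weak lower semicontinuity of the norm,
\[
\bt\int\rho^2\le\theta(1+2s)\liminf_n\int|v_n|^4 .
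\]
Letting $s\to\infty$ gives
\begin{equation}\label{eq:quartic}
\bt\int\rho^2\le\liminf_n\int|v_n|^4 .
\end{equation}
The assertion follows from \eqref{eq:moment}, \eqref{eq:quartic} and $K_{\eps_n}\ge0$.
\end{proof}

\section{The \texorpdfstring{$\Gamma$}{Gamma}-limsup inequality: proof of assertion (2)}\label{sec:limsup}

Let $\F(\rho)<\infty$. With $U$ as in Lemma~\ref{lem:U}, define
\[
\varphi=\sqrt\rho,\qquad U_\eps(x)=U(x/\sqrt\eps),\qquad v_\eps=\varphi\,U_\eps,\qquad u_\eps=P_\eps v_\eps\in\LL_\eps .
\]

\step{Step 1. The modulated lattice.}
By periodicity, $|U_\eps|^2\to1$ and $|U_\eps|^4\to\bt$ weakly-$*$ in $L^\infty$. Hence $|v_\eps|^2\rightharpoonup\rho$ in $L^2$, and
\begin{equation}\label{eq:limits}
\int|v_\eps|^2\to1,\qquad\int|x|^2|v_\eps|^2\to\int|x|^2\rho,\qquad\int|v_\eps|^4\to\bt\int\rho^2 .
\end{equation}

\step{Step 2. Projection and normalization.}
Put $\norm g_*=\norm g_4+\norm{(1+|x|)g}_2$ and $\omega(h)=\norm{\varphi(\cdot-h)-\varphi}_*$. Then $\omega(h)\le(2+|h|)\norm\varphi_*<\infty$, and $\omega(h)\to0$ as $h\to0$. By \eqref{eq:repro},
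\[
u_\eps(x)-v_\eps(x)=\int\Pi_\eps(x,y)\bigl(\varphi(y)-\varphi(x)\bigr)U_\eps(y)\dd y .
\]
Minkowski's inequality and dominated convergence give
\[
\norm{u_\eps-v_\eps}_*\le2\norm U_\infty\int\gamma_2(h)\,\omega(\sqrt\eps\,h)\dd h\longrightarrow0 .
\]
Thus $|u_\eps|^2\rightharpoonup\rho$ in $L^2$, and \eqref{eq:limits} holds with $u_\eps$ in place of $v_\eps$. Since $2\bar\partial u_\eps=-xu_\eps/\eps\in L^2$, Plancherel's theorem shows that $u_\eps\in\Sigma$. Also $K_\eps(u_\eps)=0$. For small $\eps$ we take $\psi_\eps=u_\eps/\norm{u_\eps}_2$, and for the remaining $\eps$ we take the normalized Gaussian in $\LL_\eps$. \qed

\section{Minimization and original variables}\label{sec:min}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
\leavevmode
\step{Step 1. The rescaled problem.}
For fixed $\eps$, a sequence of bounded energy is bounded in $\Sigma$, which embeds compactly in $L^2$. Each term of \eqref{eq:E} is weakly lower semicontinuous on $\Sigma$, and $\LL_\eps$ is closed. Both minima are therefore attained.

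Radial integration gives $\int\rho_*=1$ and $\F(\rho_*)=e_*$. Whenever $\F(\rho)<\infty$,
\[
\F(\rho)-\F(\rho_*)=\bt\norm{\rho-\rho_*}_2^2+2\int(|x|^2-R^2)_+\,\rho ,
\]
so $\rho_*$ is the only minimizer of $\F$. Assertion (2) bounds the upper limit of both minima by $e_*$. Assertions (3) and (1) give the matching lower bound. They also show that $|v_\eps|^2\rightharpoonup\rho_*$ whenever $\E_\eps(v_\eps)\to e_*$.

For such a family, the lower bounds $K_\eps\ge0$, \eqref{eq:moment} and \eqref{eq:quartic} add up to $e_*$. Hence each of the three terms converges to its lower bound. Expanding $\norm{|v_\eps|^2-\rho_*}_2^2$ completes the proof of (i).

\step{Step 2. The original energy.}
Put $\eps'=\eps/\Omega$. Changing variables in \eqref{eq:GP} and using $1+\Omega=2-\eps^2$, we obtain, for $v\in\Sigma$ of unit mass,
\begin{equation}\label{eq:exact}
\widehat\E_\eps(v)=\E_{\eps'}(v)-\eps^2\int|x|^2|v|^2 .
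\end{equation}
Therefore $(1-\eps^2/2)\,\E_{\eps'}\le\widehat\E_\eps\le\E_{\eps'}$. Since $\eps'\to0$, part (ii) follows from Theorem~\ref{thm:gamma} and part (i).
\end{proof}

\section{Identification of the triangular coefficient}\label{sec:ident}

It remains to prove Theorem~\ref{thm:key} and \eqref{eq:rate}. We work in the region
\[
D=\Big\{z\in\HH:\ |\Ima z|\le\sqrt3,\quad\Big|z-\frac i{\sqrt3}\Big|\ge\frac2{\sqrt3},\quad\Big|z+\frac i{\sqrt3}\Big|\ge\frac2{\sqrt3}\Big\}
\]
shown in Figure~\ref{fig:D}. It is closed in $\HH$ and symmetric under conjugation. It contains $1$, and its interior contains $(1,\infty)$. For real $t$, put
\[
\sigma(t)=\frac4{t+i\sqrt3},\qquad\alpha(t)=i\sqrt3+\sigma(t)=\frac{4t+i\sqrt3\,(t^2-1)}{t^2+3}.
\]
The map $\alpha$ parametrizes the circle $|z-i/\sqrt3|=2/\sqrt3$ with the point $i\sqrt3$ removed. Consequently, a point $z\in D$ with $\Ima z\ge0$ that is not interior has one of the forms
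\begin{equation}\label{eq:sides}
z=t+i\sqrt3\quad(t>0),\qquad\qquad z=\alpha(t)\quad(t\ge1).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!18] (5,1.732)--(0,1.732) arc[start angle=90,end angle=-30,radius=1.1547] arc[start angle=30,end angle=-90,radius=1.1547]--(5,-1.732)--cycle;
\draw[thick] (5,1.732)--(0,1.732) arc[start angle=90,end angle=-30,radius=1.1547] arc[start angle=30,end angle=-90,radius=1.1547]--(5,-1.732);
\draw[gray] (0,-2.1)--(0,2.1);
\draw[dashed] (1,0)--(5,0);
\fill (1,0) circle (1.5pt) node[left] {$1$};
\node[left] at (0,1.732) {$i\sqrt3$};
\node[left] at (0,-1.732) {$-i\sqrt3$};
\node[above] at (3,1.732) {$t+i\sqrt3$};
\node[right] at (1.15,0.85) {$\alpha(t)$};
\node at (3.4,-0.85) {$D$};
\end{tikzpicture}
\caption{The region $D$. Boundary values are compared with values on the dashed half-line, whose only boundary point is $1$.}
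\label{fig:D}
\end{figure}

\subsection{Two lemmas and the deduction of Theorem~\ref{thm:key}}

\begin{lemma}[The pair function]\label{lem:pair}
For each $u\in\LL_1$ there is a holomorphic function $\Theta$ on $\HH$, real on $(0,\infty)$, such that
\begin{equation}\label{eq:values}
\Theta(1)=\int|u|^4,\qquad\Theta(1+2s)=\bigl\lVert\gamma_s*|u|^2\bigr\rVert_2^2\quad(s>0),\qquad\lim_{t\to\infty}\Theta(t)=0 .
\end{equation}
It has the following properties:
\begin{enumerate}
\item[(a)] $\Theta(1/z)=z\,\Theta(z)$ for $z\in\HH$;
\item[(b)] $|\Theta(z)|\le\Theta(\Rea z)$ for $z\in\HH$;
\item[(c)] $\Rea\bigl[\sigma(t)\,\Theta(\alpha(t))\bigr]\le\Theta(t)$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The theta series]\label{lem:theta}
The function $\theta$ has the following properties:
\begin{enumerate}
\item[(a$'$)] $\theta(1/z)=z\,\theta(z)$ for $z\in\HH$;
\item[(b$'$)] $\theta(z+i\sqrt3)=\theta(z)$ for $z\in\HH$;
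\item[(c$'$)] $\Rea\bigl[\sigma(t)\,\theta(\alpha(t))\bigr]=\theta(t)$ for $t\ge1$;
\item[(d$'$)] $|\theta(z)|\ge\frac15\max\{1,1/\Rea z\}$ for $z\in D$.
\end{enumerate}
\end{lemma}

The lemmas are proved in the next two subsections.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By dilation we may take $\eps=1$, and we may assume $u\ne0$. Let $\Phi=\Theta/\theta$. This function is meromorphic on $\HH$, real on $(0,\infty)$, and has no pole in $D$ by (d$'$). Moreover, $\Phi(1)>0$, and $\Phi(1/t)=\Phi(t)$ by (a) and (a$'$). In view of \eqref{eq:values}, we must show that
\begin{equation}\label{eq:goal}
\Phi(t)\le\Phi(1)\qquad(t>1).
\end{equation}

\step{Step 1. The largest real value.}
For $z\in D$ and $t=\Rea z$, properties (a), (b) and (d$'$) give
\[
|\Phi(z)|\le5\,\Theta\bigl(\max\{t,1/t\}\bigr).
\]
Hence $\Phi(z)\to0$ as $\Rea z$ tends to $0$ or to $\infty$ within $D$. The set of $z\in D$ where $\Phi(z)$ is real and at least $\Phi(1)$ is therefore compact. It follows that $\Phi$ takes a largest real value $M$ on $D$.

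The function $\Phi$ is not constant. By the open mapping theorem, it cannot equal $M$ at an interior point of $D$, since it would take larger real values nearby.

\step{Step 2. Returning from the boundary to the real axis.}
Choose $z\in D$ with $\Phi(z)=M$, that is, $\Theta(z)=M\theta(z)$. By conjugation we may assume $\Ima z\ge0$, so $z$ has one of the forms \eqref{eq:sides}. If $z=t+i\sqrt3$, then (b$'$) and (b) give
\[
M\theta(t)=M\theta(z)=\Theta(z)\le\Theta(t).
\]
If $z=\alpha(t)$, then (c$'$) and (c) give
\[
M\theta(t)=\Rea\bigl[\sigma(t)\,M\theta(z)\bigr]=\Rea\bigl[\sigma(t)\,\Theta(z)\bigr]\le\Theta(t).
\]
In both cases $M\le\Phi(t)=\Phi(t_0)$, where $t_0=\max\{t,1/t\}\in D$. The maximality of $M$ forces $\Phi(t_0)=M$. By Step~1, $t_0$ is not interior to $D$, so $t_0=1$. Thus $M=\Phi(1)$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}: the pair function}

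Write $u=e^{-|x|^2/2}f$ and $\rho=|u|^2$. For $t>1$, define
\begin{equation}\label{eq:Theta}
\Theta(t)=\iint\gamma_{t-1}(x-y)\rho(x)\rho(y)\dd x\dd y=\norm{\gamma_{(t-1)/2}*\rho}_2^2\le\frac{\norm\rho_1^2}{\pi(t-1)} .
\end{equation}
This gives the last two assertions of \eqref{eq:values}.

\step{Step 1. The power series and property (a).}
Put $w(z)=(z-1)/(z+1)$, which maps $\HH$ onto the unit disk. The entire function $a\mapsto f(X+a)f(X-a)$ is even, so
\[
f(X+a)f(X-a)=\sum_{m\text{ even}}F_m(X)\,a^m,\qquad F_0=f^2 .
\]
The substitution $x=X+a$, $y=X-a$ has Jacobian $4$. Since $2+4/(t-1)=2/w(t)$, it turns \eqref{eq:Theta} into
\[
\Theta(t)=\frac4{\pi(t-1)}\iint\Big|\sum_{m\text{ even}}F_m(X)a^m\Big|^2e^{-2|X|^2-2|a|^2/w(t)}\dd a\dd X .
\]
The monomials are orthogonal on circles, and $\int|a|^{2m}e^{-2|a|^2/w}\dd a=\pi\,m!\,(w/2)^{m+1}$. Hence, for $z=t>1$,
\begin{equation}\label{eq:series}
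\Theta(z)=\frac2{z+1}\sum_{m\text{ even}}E_m\,w(z)^m,\qquad E_m=\frac{m!}{2^m}\int|F_m(X)|^2e^{-2|X|^2}\dd X\ge0 .
\end{equation}
By \eqref{eq:Theta}, the series converges for every $w\in(0,1)$, and so throughout the unit disk. We use \eqref{eq:series} to extend $\Theta$ holomorphically to $\HH$. The extension is real on $(0,\infty)$, and $\Theta(1)=E_0=\int|u|^4$. Property (a) follows from $w(1/z)=-w(z)$.

\step{Step 2. The Laplace integral and property (b).}
Let $\hat\rho(\xi)=\int\rho(x)e^{-i\xi\cdot x}\dd x$. For $t>1$, Plancherel's theorem gives
\[
\Theta(t)=\frac1{4\pi^2}\int e^{-(t-1)|\xi|^2/4}|\hat\rho(\xi)|^2\dd\xi=\int_{[0,\infty)}e^{-t\lambda}\dd\mu(\lambda),
\]
where $\mu$ is a positive measure independent of $t$. Since $\Theta$ is holomorphic in $|z-2|<2$, its Taylor series at $2$ represents it on $(0,2)$. On that interval, monotone convergence yields
\[
\Theta(t)=\sum_{k\ge0}\frac{(2-t)^k}{k!}\int\lambda^ke^{-2\lambda}\dd\mu=\int e^{-t\lambda}\dd\mu .
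\]
Thus $\int e^{-z\lambda}\dd\mu$ converges absolutely for all $z\in\HH$, and it equals $\Theta(z)$ by the identity theorem. This proves (b).

\step{Step 3. A rotation by $\pi/3$ and property (c).}
From $\alpha(t)=(1+i\sqrt3\,t)/(t+i\sqrt3)$ we obtain
\[
\alpha(t)+1=\frac{2\zeta(t+1)}{t+i\sqrt3},\qquad\alpha(t)-1=\frac{2\zeta^2(t-1)}{t+i\sqrt3}.
\]
Therefore $w(\alpha(t))=\zeta w(t)$, and \eqref{eq:series} gives
\[
\sigma(t)\,\Theta(\alpha(t))=\frac2{t+1}\sum_{m\text{ even}}2\zeta^{m-1}E_m\,w(t)^m .
\]
The real part of $2\zeta^{m-1}$ is $1$ for $m\equiv0,2\pmod6$, and $-2$ for $m\equiv4\pmod6$. Consequently,
\begin{equation}\label{eq:defect}
\Theta(t)-\Rea\bigl[\sigma(t)\,\Theta(\alpha(t))\bigr]=\frac6{t+1}\sum_{m\equiv4\ (\mathrm{mod}\ 6)}E_m\,w(t)^m\ge0 .
\end{equation}
This is (c). \qed

\subsection{Proof of Lemma~\ref{lem:theta}: the theta series}

Put $q=j^2+jk+k^2=|j+k\zeta|^2$.

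\step{Step 1. The three identities.}
The triangular lattice of covolume one is a rotation of its dual, so Poisson summation gives (a$'$). Property (b$'$) holds because $q$ is an integer. These two properties give
\[
\sigma(t)\,\theta(\alpha(t))=\sigma(t)\,\theta(\sigma(t))=\theta\Big(\frac{t+i\sqrt3}4\Big)=\sum_{j,k\in\Z}(-i)^q\,e^{-2\pi tq/(4\sqrt3)} .
\]
The terms with $q$ odd are purely imaginary. The integer $q$ is even exactly when $j$ and $k$ are both even, and then $(-i)^q=1$. These terms sum to $\theta(t)$, which proves (c$'$).

\step{Step 2. The lower bound on $D$.}
The nonzero points of $\Z+\zeta\Z$ lie on concentric regular hexagons. The $n$th hexagon carries $6n$ points and has inradius $\sqrt3\,n/2$, so the integer $q$ is at least $n$ on it. If $\Rea z\ge\frac34$, then $e^{-2\pi\Rea z/\sqrt3}<\frac1{10}$. Hence
\begin{equation}\label{eq:quarter}
|\theta(z)|\ge1-\sum_{n\ge1}\frac{6n}{10^n}=\frac7{27}>\frac14\qquad(\Rea z\ge\tfrac34).
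\end{equation}
This proves (d$'$) when $\Rea z\ge1$.

Now let $z\in D$ with $t=\Rea z<1$. By symmetry we may assume $\Ima z\ge0$. Write $\eta=z-i\sqrt3=t-iy$, with $0\le y\le\sqrt3$. The definition of $D$ gives
\[
t^2+(2/\sqrt3-y)^2\ge4/3 .
\]
Since $t<1$, this forces $y<1/\sqrt3$. The same inequality then yields $t^2\ge4y/\sqrt3-y^2\ge3y^2$. It follows that $|\eta|^2\le4t^2/3$ and $\Rea(1/\eta)=t/|\eta|^2\ge\frac34$. By (b$'$), (a$'$) and \eqref{eq:quarter},
\[
|\theta(z)|=\frac{|\theta(1/\eta)|}{|\eta|}\ge\frac{\sqrt3}{8t}\ge\frac1{5t}.
\]
This completes the proof of (d$'$). \qed

\begin{remark}[Why no minorant is needed]
The arguments of \cite{DS,Cheng} rest on a positive self-dual measure, which corresponds to (a) and (b). Property (c) is additional information: it uses $E_m\ge0$ for $m\equiv4\pmod6$. Comparing \eqref{eq:defect} with (c$'$) shows that the corresponding coefficients of $\theta$ vanish. This is why they can be discarded without losing the sharp constant.
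\end{remark}

\subsection{Free cells: proof of \texorpdfstring{\eqref{eq:rate}}{the rate}}
\leavevmode

\step{Step 1. The upper bound.}
We average over translations, as in \cite{DS}. Let $U=e^{-|x|^2/2}f$ be given by Lemma~\ref{lem:U}. For $y\in\C$, the function $e^{-|x|^2/2}f(x+y)e^{-\bar yx-|y|^2/2}$ has modulus $|U(x+y)|$ and is a Gaussian times an entire function of $x$. By \eqref{eq:cell} and homogeneity,
\[
c_L\Big(\frac1{L^2}\int_{Q_L}|U(x+y)|^2\dd x\Big)^2\le\frac1{L^2}\int_{Q_L}|U(x+y)|^4\dd x .
\]
Averaging in $y$ over a period and applying Jensen's inequality gives $c_L\le\bt$.

\step{Step 2. The lower bound away from the boundary.}
Since $c_L\ge0$, it suffices to treat large $L$. Put $\ell=\sqrt L$. Let $u$ be a competitor in \eqref{eq:cell}, and set $N=(\int_{Q_L}|u|^4)^{1/2}$. We must show that $N^2/L^2\ge\bt-C/\ell$, so we may assume $N^2\le\bt L^2$.

Choose $\chi\in C_c^\infty(Q_{L-2\ell};[0,1])$ with $\chi=1$ on $Q_{L-4\ell}$ and $|\nabla\chi|\le C/\ell$. Then $v=\chi u\in C_c^\infty$ satisfies $A_1v=2u\,\bar\partial\chi$, and Lemma~\ref{lem:proj} gives
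\[
\norm v_4\norm{v-P_1v}_4\le CN/\ell\le C\ell .
\]
By \eqref{eq:theta}, $\theta(1+2\ell)\le1+Ce^{-\ell}$. Hence \eqref{eq:keyv}, with $\eps=1$ and $s=\ell$, yields
\[
\sqrt{\bt}\,\bigl\lVert\gamma_\ell*|v|^2\bigr\rVert_2\le\norm v_4^2+C\ell .
\]
The support of $v$ is at distance at least $\ell$ from $\partial Q_L$, and $\gamma_\ell$ has mass $e^{-\ell}$ outside $B_\ell$. By Cauchy--Schwarz on $Q_L$,
\begin{equation}\label{eq:bulk}
\int_{Q_L}\chi^2|u|^2\le\int_{Q_L}\gamma_\ell*|v|^2+e^{-\ell}L^2\le\frac L{\sqrt{\bt}}\norm v_4^2+CL\ell .
\end{equation}

\step{Step 3. The boundary strip.}
The set $Q_L\setminus Q_{L-4\ell}$ has area at most $8L\ell$, and $(1-\chi^2)^2\le1-\chi^4$. Therefore
\begin{equation}\label{eq:strip}
\int_{Q_L}(1-\chi^2)|u|^2\le(8L\ell)^{1/2}\bigl(N^2-\norm v_4^4\bigr)^{1/2}.
\end{equation}
Adding \eqref{eq:bulk} and \eqref{eq:strip} and applying Cauchy--Schwarz to the two main terms, we find
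\[
L^2\le\Big(\frac{L^2}{\bt}+8L\ell\Big)^{1/2}N+CL\ell .
\]
Since $L=\ell^2$, this gives, for large $L$,
\[
\frac{N^2}{L^2}\ge\frac{(1-C/\ell)^2}{1/\bt+8/\ell}\ge\bt-\frac C\ell .
\]
This proves \eqref{eq:rate} and completes the proof of Theorem~\ref{thm:gamma}. \qed

\end{document}
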